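\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\Rf}{\w{Ref}}
\newcommand{\Abs}{\w{Abs}}
\newcommand{\Mod}{\w{Mod}}
\newcommand{\Low}{\w{Low}}
\newcommand{\tp}{\theta_{\w{path}}}
\newcommand{\ex}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\eex}{\hfill$\blacksquare$\par\medskip}
\newcommand{\prf}[1]{\par\medskip\noindent\textbf{Proof#1.}\ }
\newcommand{\eprf}{\hfill$\square$\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Characterizing First-Order Definability of Complete Abstraction and Progression in the Situation Calculus}
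\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a refinement mapping between situation calculus action theories is guaranteed to have a first-order \emph{sound and complete abstraction}. Like progression, such an abstraction needs second-order logic in general, and the known first-order cases are sufficient conditions. We give conditions that are also necessary. Given a sound abstraction, a sound and complete one exists for every finite addition to the initial knowledge if and only if the concrete state is definable from the abstract state and finitely many objects. For knowledge that is monotone in the hidden conditions, we prove a \emph{converse to Ackermann's lemma}: the guarantee holds only if it can be obtained by substituting definable upper bounds. For every mapping that fails the first criterion, deciding whether a sound and complete abstraction exists and verifying a candidate are both $\Pi^1_2$-complete. For quantifier-free mappings and universal constraints, that criterion is decidable and \textsc{coNExpTime}-complete. Finally, the same results characterize the actions whose progression is first-order for every initial database.
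\end{abstract}

\end{frontmatter}

\section{Introduction}

An agent is often easier to reason about in a model that omits most details of its world. In the framework of Banihashemi, De Giacomo and Lesp\'erance \cite{BGL}, both the detailed and the simplified model are basic action theories of the situation calculus, tied together by a refinement mapping. The abstract theory is \emph{sound} if it allows every behavior that the concrete theory allows, and \emph{complete} if it allows no others. That work leaves open how to tell whether such a theory exists, and how to synthesize it.

For soundness, \cite{BGL} gives a test in terms of entailment. For completeness, it gives only a condition on models. Luo et al.\ \cite{Luo20} showed why: a sound and complete abstraction results from \emph{forgetting} the concrete vocabulary, which is a second-order operation. The same obstacle has been a central topic in reasoning about action since Lin and Reiter's work on \emph{progression} \cite{LR97}. A series of papers has identified cases where progression is first-order \cite{LL09,VP13,LC24,LC25,CL26}. To our knowledge, no matching necessary condition is known for either problem.

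In this paper, we prove such conditions. We fix the mapping and some background constraints, and ask for a guarantee that holds whatever else is known about the initial state. The classical theorem on local-effect actions \cite{LL09} is a guarantee of this kind.

For arbitrary knowledge, the guarantee holds exactly when the mapping is \emph{recoverable}, meaning that the concrete state can be defined from the abstract one and finitely many objects. Otherwise it fails for one fixed sentence, even if infinitary logic is allowed at the abstract level.

Mappings that hide more can still be handled when the knowledge is restricted. The standard tool is Ackermann's lemma \cite{Ack}, which replaces a positively occurring predicate by an upper bound. Our main technical result is that this method, with parameters, is complete: every guarantee for all positive knowledge can be obtained from it.

We also show that no effective criterion exists for individual theories, since for each non-recoverable mapping the question is $\Pi^1_2$-complete. Recoverability, in contrast, is semi-decidable, and it is decidable in the quantifier-free case.

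The sufficiency directions are simple substitutions. The contribution lies in the converses and in the complexity results. We work with finite initial databases over a countably infinite domain, and we take the abstract action axioms as given.

The rest of the paper is structured as follows. Section~\ref{sec:pre} gives background, and Section~\ref{sec:elab} states the problem. Sections~\ref{sec:rec} and \ref{sec:mon} treat arbitrary and monotone knowledge. Section~\ref{sec:ver} deals with decision problems and Section~\ref{sec:prog} with progression. Section~\ref{sec:rel} discusses related work and Section~\ref{sec:con} concludes. All proofs are in the appendix.

\section{Preliminaries}\label{sec:pre}

\paragraph{Basic Action Theories and Abstraction}
We use the setting of \cite{BGL}. The objects form a countably infinite set $\N$ of standard names, and there are finitely many relational fluents and action types. A basic action theory (BAT) \cite{Reiter} consists of an initial database, precondition axioms, successor state axioms and domain-independent axioms. We suppress situation arguments. A \emph{state} assigns a relation on $\N$ to each fluent, and $\Mod(\Psi)$ is the set of states satisfying $\Psi$. Every state satisfying the initial database of a BAT is the initial state of one of its models.

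Let $\D_l$ and $\D_h$ be a low-level and a high-level BAT, with fluents $\F_l$ and $\F_h$. A \emph{refinement mapping} $m$ assigns a low-level ConGolog program to each high-level action, and a low-level formula $m(F)(\vec x)$ to each $F\in\F_h$. It extends to formulas by substitution. It sends a low-level state $S$ to the high-level state $m(S)$ in which each $F$ is the relation that $m(F)$ defines in $S$.

An \emph{$m$-bisimulation} relates situations of a high-level and a low-level model. Related situations have states of the form $m(S)$ and $S$. Each executable high-level action is matched by a complete execution of its program, and conversely, and the resulting situations are again related. Two models are $m$-bisimilar if such a relation links their initial situations. $\D_h$ is a \emph{sound abstraction} of $\D_l$ if every model of $\D_l$ is $m$-bisimilar to a model of $\D_h$. It is a \emph{complete abstraction} if every model of $\D_h$ is $m$-bisimilar to a model of $\D_l$. We use the following result \cite[Theorem 14]{BGL}:
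\begin{description}
\item[(F1)] A sound abstraction is complete if and only if every state satisfying its initial database is $m(S)$ for some $S$ satisfying the initial database of $\D_l$.
\end{description}

\paragraph{Logic}
We also need three standard facts. Vocabularies are finite throughout.
\begin{description}
\item[(F2)] Let $C$ be a finite set of names. Every countably infinite structure that interprets $C$ by distinct elements is isomorphic to a state. Hence compactness applies to sentences whose names lie in $C$, and truth in all states is recursively enumerable (r.e.).
\item[(F3)] A structure is \emph{recursively saturated} if it realizes every recursive, finitely satisfiable set of formulas with finitely many parameters. Every theory with infinite models has a countably infinite recursively saturated model $M$. In any reduct of $M$, tuples of the same type are conjugate under an automorphism. Moreover $M$ is \emph{resplendent}: a recursive theory in a larger vocabulary that is consistent with $\mathrm{Th}(M,\vec b)$ holds in an expansion of $(M,\vec b)$ \cite{BS}.
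\item[(F4)] Give states the product topology, with one bit per ground atom. If $\Psi$ is any set of first-order sentences, or a sentence of the logic $L_{\omega_1\omega}$ with countable conjunctions and disjunctions, then $\Mod(\Psi)$ is Borel. The set of trees $T\subseteq\omega^{<\omega}$ that are \emph{ill-founded}, i.e., have an infinite branch, is not Borel \cite[27.1]{Kechris}.
\end{description}

\section{Elaborations}\label{sec:elab}

Fix a low-level BAT $\D_l$ whose initial database is a sentence $\Gamma$, a mapping $m$, and a sound abstraction $\D_h$ of $\D_l$. We think of $\Gamma$ as the background constraints of the domain. It may be $\w{True}$. The \emph{refinements} of a high-level state $H$ are
\[ \Rf(H)=\{S : S\models\Gamma \text{ and } m(S)=H\}. \]

An \emph{elaboration} is a sentence $\theta$ over $\F_l\cup\E$, where $\E$ is a finite set of new fluents. The new fluents record background facts: no action affects them, they are present at both levels, and $m$ maps them to themselves. We write $\D_l[\theta]$ for $\D_l$ with $\E$ added and initial database $\Gamma\land\theta$. We write $\D_h[\Psi]$ for $\D_h$ with $\E$ added and its initial database replaced by $\Psi$. With $E$ ranging over interpretations of $\E$, let
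\[ \Abs(\theta)=\{(H,E) : (S,E)\models\theta \text{ for some } S\in\Rf(H)\}. \]
Our problem is whether this set can be described.

\begin{lem}\label{lem:abs}
\emph{(a)} $\D_h[\Psi]$ is a sound abstraction of $\D_l[\theta]$ if $\Abs(\theta)\subseteq\Mod(\Psi)$, and a sound and complete one if equality holds.
\emph{(b)} The initial database $\Psi$ of any sound abstraction of $\D_l[\theta]$ satisfies $\Abs(\theta)\subseteq\Mod(\Psi)$, with equality if the abstraction is also complete.
\end{lem}

\ex{Example.}
We use a simplified part of the logistics domain of \cite{BGL}. A shipment can always be unloaded, and can be signed for once it is unloaded. The high-level action $\w{deliver}(x)$ does both, and
\[ m(\w{Delivered}(x))=\w{Unloaded}(x)\land\w{Signed}(x). \]
Let $\Gamma_0$ say that signed shipments are unloaded. Call a shipment \emph{waiting}, written $W(x)$, if it is unloaded but not signed for. A refinement of $H$ amounts to a choice of waiting shipments among the undelivered ones. Now add a fluent $\w{Blocks}$ and the elaboration
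\[ \theta^{eg}=\exists x\,W(x)\land\forall x\,(W(x)\supset\exists y\,(\w{Blocks}(y,x)\land W(y))). \]
Then $\Abs(\theta^{eg})$ consists of the states with an infinite sequence of undelivered shipments, each blocked by the next. This is not a first-order property.
\eex

\section{Recoverable Mappings}\label{sec:rec}

A \emph{decoder} is a family of high-level formulas $\rho_P(\vec x;\vec y)$, one for each $P\in\F_l$, such that every state satisfying $\Gamma$ satisfies
\[ \exists\vec y\bigwedge_{P\in\F_l}\forall\vec x\,\big(P(\vec x)\equiv m(\rho_P)(\vec x;\vec y)\big). \]
We call $m$ \emph{recoverable} if it has a decoder. Finitely many alternative formulas can be merged into one, by adding parameters whose equality pattern selects an alternative. By (F2), a decoder can be found by theorem proving whenever one exists.

A decoder yields abstractions by substitution. Let $\phi^\rho$ be the result of replacing each atom $P(\vec t)$ with $P\in\F_l$ in $\phi$ by $\rho_P(\vec t;\vec y)$.

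\begin{proposition}\label{prop:syn}
If $\rho$ is a decoder, then $\Abs(\theta)=\Mod(\psi_\theta)$ for every elaboration $\theta$, where
\[ \psi_\theta=\exists\vec y\,\Big((\Gamma\land\theta)^\rho\land\bigwedge_{F\in\F_h}\forall\vec x\,\big(F(\vec x)\equiv m(F)^\rho(\vec x)\big)\Big). \]
\end{proposition}

For a fixed decoder, the size of $\psi_\theta$ is linear in that of $\theta$. Our first main result says that no other method covers more mappings.

\begin{thm}\label{thm:main}
There is an elaboration $\theta^*$, which depends only on $\F_l$ and has a single new binary fluent, such that the following are equivalent:
\begin{enumerate}
\item $m$ is recoverable;
\item $\Rf(H)$ is countable for every $H$;
\item for every elaboration $\theta$, $\D_l[\theta]$ has a sound and complete abstraction with a finite initial database;
\item $\D_l[\theta^*]$ has a sound and complete abstraction, where the initial database may be infinite or a sentence of $L_{\omega_1\omega}$.
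\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the Chang--Makkai theorem in its form for countable structures \cite{Chang,Makkai,Reyes}. What we add is the necessity of these conditions for (3) and (4). Item (4) shows that transitive closure, which $L_{\omega_1\omega}$ expresses, does not help. A binary fluent is needed in general, since forgetting is always first-order in a monadic vocabulary.

The failure is visible in queries. For a non-recoverable mapping, the proof gives an elaboration entailing that a certain graph has an infinite path, while every sound abstraction has a model in which it has none.

\ex{Example Cont.}
Under $\Gamma_0$ the mapping is not recoverable. Let $\Gamma_1$ add that at most one shipment is waiting. Then there is a decoder:
\[ \rho_{\w{Signed}}=\w{Delivered}(x),\qquad \rho_{\w{Unloaded}}=\w{Delivered}(x)\lor(x=y_1\land x=y_2). \]
For $\theta^{eg}$, Proposition~\ref{prop:syn} gives a sentence equivalent to $\exists x\,(\lnot\w{Delivered}(x)\land\w{Blocks}(x,x))$.
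\eex

\section{Monotone Knowledge}\label{sec:mon}

Many useful mappings hide infinitely many independent facts, so they are not recoverable. They may still behave well if those facts are used in one direction only.

Fix a finite list $\B=(\beta_1(\vec x_1),\dots,\beta_k(\vec x_k))$ of low-level formulas, and new predicates $X_1,\dots,X_k$ of the same arities. An elaboration $\theta$ is \emph{$\B$-positive} if it comes from a sentence $\hat\theta$ over $\F_h\cup\E\cup\{X_1,\dots,X_k\}$, in which the $X_j$ occur only positively, by substituting $\beta_j$ for $X_j$ and $m(F)$ for $F$.

Let $\Lambda$ be the set of ground atoms $X_j(\vec n)$. We identify interpretations of the $X_j$ with subsets of $\Lambda$. Put $\B(S)=\{X_j(\vec n): S\models\beta_j(\vec n)\}$ and
\[ \Low(H)=\{X\subseteq\Lambda : X\subseteq\B(S)\text{ for some }S\in\Rf(H)\}. \]
A \emph{$\B$-envelope} consists of high-level formulas $\chi(\vec y)$ and $\rho_j(\vec x_j;\vec y)$ such that, for all $H$ and $X$, we have $X\in\Low(H)$ if and only if
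\[ (H,X)\models\exists\vec y\,\Big(\chi(\vec y)\land\bigwedge_j\forall\vec x_j\,\big(X_j(\vec x_j)\supset\rho_j(\vec x_j;\vec y)\big)\Big). \]
So an envelope is a definable family of upper bounds, each of which can be attained.

\begin{thm}\label{thm:mon}
The following are equivalent:
\begin{enumerate}
\item $m$ has a $\B$-envelope;
\item for every $\B$-positive elaboration $\theta$, $\D_l[\theta]$ has a sound and complete abstraction with a finite initial database.
\end{enumerate}
In this case the database can be taken to be $\exists\vec y\,(\chi(\vec y)\land\hat\theta^\rho)$, where $\hat\theta^\rho$ is $\hat\theta$ with each $X_j$ replaced by $\rho_j$.
\end{thm}

Ackermann's lemma states that $\exists P\,(\forall\vec x\,(P(\vec x)\supset\phi(\vec x))\land\theta)$ is equivalent to $\theta[P:=\phi]$, when $P$ is positive in $\theta$ and absent from $\phi$. This is the direction from (1) to (2) with no parameters. The other direction is a converse to the lemma, and it holds for arbitrary first-order $\Gamma$ and $m$.

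\ex{Example Cont.}
Let $\B=(W)$, and let both levels share static fluents $\w{Dest}$ and $\w{Conflict}$. If we add to $\Gamma_0$ that all waiting shipments have a common destination, the mapping is not recoverable. But it has the envelope $\chi=\w{True}$, $\rho(x;y)=\lnot\w{Delivered}(x)\land\w{Dest}(x,y)$.

Suppose instead we add that no two waiting shipments conflict. If $\w{Conflict}$ is an infinite matching and nothing is delivered, then $\Low(H)$ has uncountably many maximal members. So there is no envelope, and some positive elaboration has no sound and complete abstraction with a finite database.
\eex

\section{Existence and Verification}\label{sec:ver}

One might hope for a finer criterion that looks at the individual theory. Consider two problems for fixed $\D_l$, $\D_h$ and $m$. \emph{Existence} asks, given $\theta$, whether $\D_l[\theta]$ has a sound and complete abstraction with a finite initial database. \emph{Verification} asks, given $\theta$ and a sentence $\psi$, whether $\D_h[\psi]$ is such an abstraction.

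\begin{thm}\label{thm:pi}
If $m$ is recoverable, then Existence is trivial and Verification is r.e. Otherwise both are $\Pi^1_2$-complete, and Verification remains so for candidates that are known to be sound.
\end{thm}

Thus the condition on models in (F1) can be replaced by an effective proof system, covering all elaborations, exactly when the mapping is recoverable.

Recoverability itself is much easier. It depends only on $\Gamma$ and the formulas $m(F)$, which we now take as input.

\begin{thm}\label{thm:dec}
Recoverability is r.e.-complete. If $\Gamma$ is universal and every $m(F)$ is quantifier-free, it is \textsc{coNExpTime}-complete. If in addition arities are bounded by a constant $p\geq1$, it is $\Pi^p_2$-complete, i.e., complete for the second universal level of the polynomial hierarchy.
\end{thm}

The algorithm looks for a \emph{ladder}. A ladder of height $n$ for $P\in\F_l$ consists of refinements $S_1,\dots,S_n$ of one high-level state and tuples $\vec a_1,\dots,\vec a_n$ such that $S_i\models P(\vec a_j)$ if and only if $j\leq i$. We show that in the quantifier-free case, $m$ is recoverable exactly when ladders have bounded height.

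\ex{Example Cont.}
Let both levels share a linear order on shipments, and add to $\Gamma_0$ that the unloaded ones form an initial segment. With $n$ shipments, an abstract state would have at most $n+1$ refinements. Yet the initial segments form ladders of every height, so the mapping is not recoverable.
\eex

\section{Progression}\label{sec:prog}

Let $\alpha$ be a ground action of a BAT with initial database $\Gamma$. Let $m_\alpha$ map a copy of each fluent to the right-hand side of its successor state axiom for $\alpha$, with action terms eliminated. Then $m_\alpha(S)$ is the state after doing $\alpha$ in $S$. A \emph{progression} of $\Gamma\land\theta$ through $\alpha$ is a set of sentences defining $\Abs(\theta)$ for $m_\alpha$ \cite{LR97,VL13}. Our proofs concern only the sets $\Abs(\theta)$, so they give the following.

\begin{corollary}\label{cor:prog}
$\Gamma\land\theta$ has a finite first-order progression through $\alpha$
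\begin{enumerate}
\item for every elaboration $\theta$ if and only if $m_\alpha$ is recoverable, and also if and only if every state has countably many $\alpha$-predecessors satisfying $\Gamma$;
\item for every $\B$-positive $\theta$ if and only if $m_\alpha$ has a $\B$-envelope.
\end{enumerate}
The condition in (1) is decidable when $\Gamma$ is universal and $m_\alpha$ is quantifier-free. When it fails, the set of $\theta$ with a finite first-order progression is $\Pi^1_2$-complete.
\end{corollary}

Several known results follow from (1) by counting predecessors. A local-effect action \cite{LL09} changes a fixed finite set of ground atoms, so there are finitely many. A relatively complete database \cite{LR97} allows at most one. A bounded theory \cite{DLP} has only countably many states. Our counterexamples use countable structures, so they are also counterexamples when standard names are not assumed.

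\ex{Example.}
Driving a truck to $l$ moves all of its cargo:
\[ \w{At}'(x,z)\equiv(\w{In}(x)\land z=l)\lor(\lnot\w{In}(x)\land\w{At}(x,z)). \]
This action does not have local effects, and with $\Gamma=\w{True}$ it is not recoverable. If $\Gamma$ says that all cargo is at one and the same place, that place serves as the parameter of a decoder. Every finite database that includes $\Gamma$ then has a first-order progression.
\eex

\section{Related Work}\label{sec:rel}

Luo et al.\ \cite{Luo20} obtain sound and complete abstractions by forgetting. The result is second-order in general, and computable in the propositional case under a Markov condition. Fang et al.\ \cite{Fang} compute abstractions in linear integer arithmetic for a restricted class of mappings. These works also construct the abstract action axioms, which we take as given. They do not determine when the abstract initial database can be first-order.

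Lin and Reiter \cite{LR97} showed that progression needs second-order logic, and Vassos and Levesque \cite{VL13} showed that its first-order consequences are not an adequate substitute. These are counterexamples for particular actions. Corollary~\ref{cor:prog} provides one for every non-recoverable action.

On the positive side, the closest results are those for local-effect actions \cite{LL09} and for theories with bounded unknowns \cite{VP13}. Proposition~\ref{prop:syn} uses the same idea of substituting for the old fluents. Normal and acyclic actions \cite{LL09,LC24,CL26} and their iterable extensions \cite{LC25} restrict the database so that Ackermann-style elimination applies. Theorem~\ref{thm:main} shows that some restriction is unavoidable for every non-recoverable action. Theorem~\ref{thm:mon} shows that the elimination step, with parameters, cannot be improved for classes that admit all positive knowledge. It does not limit what can be done for narrower syntactic classes.

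Our proofs draw on several ideas from logic. The tree of automorphisms in Lemma~\ref{lem:split} is the standard argument for the Chang--Makkai theorem \cite{Chang,Makkai,Reyes}. Shelah \cite{Shelah} classified the first-order definable second-order quantifiers over pure sets, and his trivial case corresponds to recoverability with no high-level fluents. Lemma~\ref{lem:hur} is a form of the Hurewicz dichotomy \cite[21.F]{Kechris}. Lemma~\ref{lem:comb} is inspired by work on cofinal types of analytic ideals \cite{LV}, although our families need not be closed under unions. The proof of Theorem~\ref{thm:pi} uses Lindstr\"om's device of axiomatizing a back-and-forth system \cite{Lind}, and that of Theorem~\ref{thm:dec} follows Ramsey's method for universal sentences \cite{Ramsey}.

\section{Conclusion}\label{sec:con}

We characterized the refinement mappings for which a sound abstraction can always be made complete in first-order logic, both for arbitrary and for monotone initial knowledge. In each case the abstraction is obtained by one substitution. We showed that recoverability is decidable in the quantifier-free case, and that without it, existence and verification are $\Pi^1_2$-complete. The results apply equally to progression.

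Three questions remain open. Our elaborations may add background fluents, and a mapping can behave better when its vocabulary is frozen, as monadic ones do. We have not classified that case. Our proofs also need an infinite domain, and the boundary over finite domains may be different. Finally, we do not know whether the existence of an envelope is decidable in the quantifier-free case.

\appendix
\section{Proofs}

We write $\sqsubseteq$ for the prefix order on sequences, $si$ for $s$ extended by $i$, and $|s|$ for the length of $s$. Given an enumeration of $\N$, we identify names with numbers, and through fixed computable bijections with finite sequences.

\subsection{Elaborations}

\prf{ of Lemma~\ref{lem:abs}}
(a) Let $M_l$ be a model of $\D_l[\theta]$ with initial state $(S,E)$. Dropping $\E$ leaves a model of $\D_l$, which is $m$-bisimilar to a model $M_h$ of $\D_h$. Expand $M_h$ by interpreting $\E$ as $E$ in every situation. The same relation is still an $m$-bisimulation. The initial state $(m(S),E)$ lies in $\Abs(\theta)$, so the expansion is a model of $\D_h[\Psi]$. This proves soundness, and completeness follows from (F1).

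(b) Bisimilar models have initial states $(m(S),E)$ and $(S,E)$, and every state satisfying an initial database starts a model.
\eprf

\subsection{Recoverable Mappings}

\prf{ of Proposition~\ref{prop:syn}}
Suppose $(H,E)\models\psi_\theta$ with witness $\vec b$. The formulas $\rho_P(\vec x;\vec b)$ define in $H$ a state $S$ with $(S,E)\models\Gamma\land\theta$ and $m(S)=H$. Conversely, if $S\in\Rf(H)$ and $(S,E)\models\theta$, the decoder provides a tuple $\vec b$ defining $S$ in $H$. This tuple witnesses $\psi_\theta$.
\eprf

Let $C$ be the set of names in $\Gamma$ and the formulas $m(F)$. Fix an enumeration of $\N$. Let $S^0\in\Rf(H)$ and $P\in\F_l$. A \emph{splitting system} for $S^0$ and $P$ assigns to each $\nu\in2^{<\omega}$ a partial isomorphism $g_\nu$ of $H$ that is the identity on $C$, and a tuple $\vec u_\nu$, such that:
\begin{itemize}
\item $g_\nu\subseteq g_{\nu'}$ whenever $\nu\sqsubseteq\nu'$;
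\item the domain and range of $g_\nu$ contain the first $|\nu|$ names;
\item $g_{\nu0}$ and $g_{\nu1}$ are defined on $\vec u_\nu$, and $S^0\models\lnot P(g_{\nu0}\vec u_\nu)\land P(g_{\nu1}\vec u_\nu)$.
\end{itemize}

\begin{lem}\label{lem:split}
If $m$ is not recoverable, then some $S^0$ and $P$ have a splitting system.
\end{lem}

\prf{}
Let $L$ be the vocabulary $\F_h\cup C$. For $P\in\F_l$, let $T_P$ consist of $\Gamma$, the definitions $\forall\vec x\,(F\equiv m(F))$, and the sentences $\lnot\exists\vec y\,\forall\vec x\,(P(\vec x)\equiv\phi(\vec x;\vec y))$ for all $L$-formulas $\phi$. If no $T_P$ held in any state, compactness would give finitely many candidate formulas for each $P$, and these would merge into a decoder. So by (F2) and (F3), some $T_P$ holds in a recursively saturated state $(S^0,H)$.

For every tuple $\vec b$ there are $\vec v,\vec v\,'$ with the same $L$-type over $\vec b$ such that $P(\vec v)$ and $\lnot P(\vec v\,')$. Otherwise, by recursive saturation, finitely many $L$-formulas over $\vec b$ would determine $P$. Then $P$ would be a Boolean combination of them, contrary to $T_P$.

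We choose each $g_\nu$ as a finite restriction of an automorphism of $H$, starting with the identity on $C$. Suppose $g_\nu$ is a restriction of $h$, and let $\vec b$ list its range. Take $\vec v,\vec v\,'$ as above. By (F3) there is an automorphism $h'$ that fixes $\vec b$ and sends $\vec v$ to $\vec v\,'$. Put $\vec u_\nu=h^{-1}\vec v$, and let $g_{\nu1}$ and $g_{\nu0}$ be sufficiently large finite restrictions of $h$ and $h'h$.
\eprf

Introduce new fluents $\w{Edge}$ and $\w{Pos}_Q,\w{Neg}_Q$ for $Q\in\F_l$, and let
\begin{align*}
\w{Ag}(v)&=\bigwedge_Q\forall\vec x\,\big((\w{Pos}_Q(v,\vec x)\supset Q(\vec x))\land(\w{Neg}_Q(v,\vec x)\supset\lnot Q(\vec x))\big),\\
\tp&=\exists v\,\w{Ag}(v)\land\forall v\,\big(\w{Ag}(v)\supset\exists w\,(\w{Edge}(v,w)\land\w{Ag}(w))\big).
\end{align*}
For a finite or infinite sequence $s$ of numbers, let $c(s)$ be the binary word $0^{s_0}1\,0^{s_1}1\cdots$. A splitting system \emph{determines} the relations
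\[ \w{Pos}_P=\{(s,\vec u_\nu):\nu1\sqsubseteq c(s)\},\qquad \w{Neg}_P=\{(s,\vec u_\nu):\nu0\sqsubseteq c(s)\}, \]
where $s\in\omega^{<\omega}$, with $\w{Pos}_Q$ and $\w{Neg}_Q$ empty for $Q\neq P$. For a tree $T$, let $\w{Edge}_T=\{(s,si): si\in T\}$.

\begin{lem}\label{lem:path}
Let $\w{Pos},\w{Neg}$ be determined by a splitting system for $S^0\in\Rf(H)$. Then $\Rf(H)$ is uncountable, and $(H,\w{Pos},\w{Neg},\w{Edge}_T)\in\Abs(\tp)$ if and only if $T$ is ill-founded.
\end{lem}

\prf{}
For $\eta\in2^\omega$, the map $g_\eta=\bigcup_{\nu\sqsubseteq\eta}g_\nu$ is an automorphism of $H$ fixing $C$. Hence $S_\eta=g_\eta^{-1}(S^0)$ lies in $\Rf(H)$. For $\nu\sqsubseteq\eta$, we have $S_\eta\models P(\vec u_\nu)$ if and only if $\nu1\sqsubseteq\eta$. So the $S_\eta$ are distinct.

Moreover, $\w{Ag}(s)$ holds in $S_\eta$ if and only if $c(s)\sqsubseteq\eta$. Indeed, if $c(s)\not\sqsubseteq\eta$, the requirement at their longest common prefix is violated. If $f$ is an infinite branch of $T$, then in $S_{c(f)}$ the formula $\w{Ag}$ holds exactly of the prefixes of $f$, so $\tp$ holds. Conversely, $\tp$ implies that $\w{Edge}_T$ has an infinite path, so $T$ is ill-founded.
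\eprf

\prf{ of Theorem~\ref{thm:main}}
(1) implies (2), since a refinement of $H$ is determined by a tuple of names. (1) implies (3) by Proposition~\ref{prop:syn} and Lemma~\ref{lem:abs}, and (3) implies (4).

Suppose (1) fails. By Lemmas~\ref{lem:split} and \ref{lem:path}, (2) fails. The map $T\mapsto(H,\w{Pos},\w{Neg},\w{Edge}_T)$ is continuous, so by (F4) no Borel superset of $\Abs(\tp)$ omits all the states arising from well-founded trees. In particular $\Abs(\tp)$ is not Borel. This also proves the remark on queries in Section~\ref{sec:rec}.

It remains to pass to one binary fluent $R$. Let $R_1,\dots,R_n$ be the new fluents of $\tp$. Identify $\N$ with the hereditarily finite sets, where the tuple $\langle j,\vec x\rangle$ is definable from $\in$. Obtain $\theta^*$ from $\tp$ by replacing $R_j(\vec x)$ with $\exists z\,(z=\langle j,\vec x\rangle\land R(z,z))$, reading $x\in y$ as $R(x,y)\land x\neq y$. Given an interpretation $E$ of the $R_j$, let $R_E$ be the relation $\in$ together with a loop at $\langle j,\vec x\rangle$ for each $\vec x\in R_j$. Then $(S,E)\models\tp$ if and only if $(S,R_E)\models\theta^*$, and $E\mapsto R_E$ is continuous. So $\Abs(\theta^*)$ is not Borel. By Lemma~\ref{lem:abs}(b) and (F4), (4) fails.
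\eprf

\subsection{Monotone Knowledge}

By monotonicity, for $\B$-positive $\theta$ we have
\begin{equation}\label{eq:low}
(H,E)\in\Abs(\theta)\iff(H,E,X)\models\hat\theta\text{ for some }X\in\Low(H).
\end{equation}

A family $\HH$ of subsets of $\Lambda$ is \emph{hereditary} if it is closed under subsets, as $\Low(H)$ is. It is \emph{countably generated} if it is a union of countably many power sets. A family $K$ is \emph{$r$-local} if $X\in K$ holds exactly when all subsets of $X$ of size at most $r$ are in $K$. Such a family is hereditary and compact.

A \emph{fan} for $\HH$ assigns a set $A_s\subseteq\Lambda$ to each $s\in\omega^{<\omega}$ such that:
\begin{itemize}
\item $A_s\subseteq A_{si}$, and $\bigcup_{s\sqsubseteq f}A_s\in\HH$ for every $f\in\omega^\omega$;
\item for each $s$, no member of $\HH$ includes $A_{si}$ for infinitely many $i$.
\end{itemize}
We first show that a fan obstructs abstraction. The next three lemmas then lead from the absence of fans to an envelope.

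\begin{lem}\label{lem:fan}
If some $\Low(H)$ has a fan, then $\Abs(\theta)$ is not Borel for some $\B$-positive $\theta$.
\end{lem}

\prf{}
Take
\[ \hat\theta=\forall n\,\exists v\,\Big(\w{Level}(n,v)\land\bigwedge_j\forall\vec x\,(\w{Lab}_j(v,\vec x)\supset X_j(\vec x))\Big). \]
Let $\w{Lab}_j(s,\vec n)$ hold when $X_j(\vec n)\in A_s$. For a tree $T$, let $\w{Level}_T=\{(|s|,s):s\in T\}$. If $X\in\Low(H)$, then $\{s:A_s\subseteq X\}$ is a finitely branching tree. By K\"onig's lemma, $X$ satisfies $\hat\theta$ if and only if this tree shares an infinite branch with $T$. Every $f\in\omega^\omega$ is a branch of this tree for some $X\in\Low(H)$. So by \eqref{eq:low}, $(H,\w{Lab},\w{Level}_T)\in\Abs(\theta)$ if and only if $T$ is ill-founded. Now apply (F4).
\eprf

\begin{lem}\label{lem:hur}
A hereditary Borel family $\HH$ with no fan is a countable union of compact sets.
\end{lem}

\prf{}
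Suppose $\HH$ is not such a union. As a nonempty Borel set, it is the image of a continuous map $\pi$ on $\omega^\omega$. Let $N_t$ be the set of infinite extensions of $t$. Call a set \emph{thin} if countably many compact subsets of $\HH$ cover it. Call $t$ \emph{big} if $\pi[N_t]$ is not thin. The empty sequence is big. Let $V$ be the set of $x\in\omega^\omega$ all of whose prefixes are big.

Let $t$ be big. Since $\pi[N_t\setminus V]$ is thin, $\pi[N_t\cap V]$ is not. So its closure contains some $Y\notin\HH$. Write $Y$ as an increasing union of finite sets $Y_i$. For each $i$ there is $x\in N_t\cap V$ with $Y_i\subseteq\pi(x)$. By continuity, there is a big proper extension $t^i$ of $t$ such that all members of $\pi[N_{t^i}]$ include $Y_i$.

Start with the empty sequence $t_\epsilon$ and $A_\epsilon=\emptyset$. Applying the above to $t=t_s$, put $t_{si}=t^i$ and $A_{si}=A_s\cup Y_i$. Along any branch the $t_s$ converge to some $x$, and $\pi(x)$ includes all the $A_s$, so their union is in $\HH$. A set that includes infinitely many $A_{si}$ includes the corresponding $Y$, so it is not in $\HH$. Thus we have a fan.
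\eprf

For the next lemma, suppose that a sentence $\Omega$ satisfies $(H,X)\models\Omega\iff X\in\Low(H)$. Let $L$ consist of $\F_h$ and the names in $\Omega$. A \emph{clause of width} $w\geq0$ is a formula
\[ \forall\vec z_1\dots\vec z_w\,\big(X_{j_1}(\vec z_1)\land\dots\land X_{j_w}(\vec z_w)\supset\phi(\vec z_1,\dots,\vec z_w,\vec y)\big) \]
with $\phi$ an $L$-formula. A \emph{certificate} is a finite conjunction $\delta(\vec y)$ of clauses such that $\exists\vec y\,\delta$ implies $\Omega$ in all states.

\begin{lem}\label{lem:nf}
\emph{(a)} If every $\Low(H)$ is a countable union of compact sets, then $\Omega$ is equivalent to a finite disjunction of sentences $\exists\vec y\,\delta$, with each $\delta$ a certificate.
\emph{(b)} If every $\Low(H)$ is countably generated, then clauses of width at most $1$ suffice.
\end{lem}

\prf{}
We prove both parts together. For (b), read ``clause'' as ``clause of width at most $1$''. Suppose the conclusion fails. By compactness and (F3), there is a recursively saturated state $(H,X)\models\Omega$ in which no certificate holds of any tuple.

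Write $\Low(H)=\bigcup_nK_n$ with each $K_n$ compact. We may take $K_n$ hereditary, since the downward closure of a compact set is compact. In (b), take $K_n$ to be a power set. Let $G$ be the group of $L$-automorphisms of $H$, with the topology of pointwise convergence. It is a Polish group that preserves $\Low(H)$, and $g\mapsto gX$ is continuous. By the Baire category theorem, one of the closed sets $\{g: gX\in K_n\}$ contains a coset $g_0G_{\vec b}$, where $G_{\vec b}$ is the stabilizer of a finite tuple $\vec b$. So $K=g_0^{-1}K_n\subseteq\Low(H)$ contains $gX$ for all $g\in G_{\vec b}$.

Let $\Delta$ be the set of clauses that $(H,X)$ satisfies at $\vec b$. We claim that if $(H,X')$ satisfies $\Delta$ at $\vec b$, then $X'\in K$. Let $A=\{X_{j_1}(\vec a_1),\dots,X_{j_w}(\vec a_w)\}\subseteq X'$, with $w\leq1$ in (b). Suppose an $L$-formula $\phi$ holds of $(\vec a_1,\dots,\vec a_w,\vec b)$. Then the clause with conclusion $\lnot\phi$ fails for $X'$, so it is not in $\Delta$ and fails for $X$ as well. By recursive saturation, $X$ therefore contains atoms $X_{j_1}(\vec a_1'),\dots,X_{j_w}(\vec a_w')$ whose arguments have the same $L$-type over $\vec b$ as those of $A$. By (F3), $A\subseteq gX$ for some $g\in G_{\vec b}$, so $A\in K$. As $K$ is closed, and a power set in (b), the claim follows.

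No finite conjunction of members of $\Delta$ is a certificate. So $\Delta(X',\vec b)\cup\{\lnot\Omega(X')\}$ is consistent, where $X'$ is now a fresh copy of the predicates $X_j$. Through its clauses of width $0$, this set contains the complete $L$-theory of $(H,\vec b)$. By Robinson's joint consistency theorem \cite{Hodges}, it is consistent with $\mathrm{Th}(H,X,\vec b)$. So by resplendence, the recursive theory
\[ \{\delta(X,\vec b)\supset\delta(X',\vec b):\delta\text{ a clause}\}\cup\{\lnot\Omega(X')\} \]
holds for some $X'\subseteq\Lambda$. By the claim, $X'\in K\subseteq\Low(H)$. This contradicts $\lnot\Omega(X')$.
\eprf

The last lemma uses Milliken's theorem \cite{Milliken}. Let $\mathbb T$ be a rooted, finitely branching tree of height $\omega$ without leaves. A \emph{strong subtree} is a subset $R$ whose nodes lie on levels $\ell_0<\ell_1<\cdots$ of $\mathbb T$ and all extend a single node of $R$ on level $\ell_0$, with the following property. For each $s\in R$ on level $\ell_i$ and each child $sa$ of $s$ in $\mathbb T$, exactly one node of $R$ on level $\ell_{i+1}$ extends $sa$. We call it the $R$-successor of $s$ in direction $a$. The theorem states that for any Borel $2$-coloring of the strong subtrees, there is one all of whose strong subtrees have the same color.

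\begin{lem}\label{lem:comb}
Let $r\geq1$ and $\HH=\bigcup_{n\in\omega}K_n$, with every $K_n$ $r$-local. If $\HH$ is not countably generated, then it has a fan.
\end{lem}

\prf{}
\emph{Step 1: a tree of finite sets.}
Call a family \emph{small} if it is covered by the power sets of countably many members of $\HH$. Some $K=K_n$ is not small. Call a finite set $J$ \emph{large} if $\{X\in K: J\subseteq X\}$ is not small. The empty set is large, and large sets belong to $K$.

For large $J$, let $U(J)=\{\lambda: J\cup\{\lambda\}\text{ is large}\}$. Outside a small family, every $X\in K$ that includes $J$ is a subset of $U(J)$. Hence $U(J)\notin\HH$. So for each $\ell$, some finite subset of $U(J)$ lies outside $K_0\cup\dots\cup K_\ell$.

Using this repeatedly, build a finitely branching tree $\mathbb T$ with large labels $J_s$ that increase along branches. Each node $s$ has children $s0,s1,\dots$, at least two of them, and the union of their labels lies outside $K_0\cup\dots\cup K_{|s|}$. Siblings may have equal labels. The union of the labels along any branch is in $K$, since $K$ is closed.

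\emph{Step 2: making all combs alike.}
Let $R$ be a strong subtree. A \emph{comb} of $R$ is a sequence $t_0,t_1,\dots$ of nodes of $R$ obtained as follows. Start at some node of $R$ and follow $R$-successors in direction $0$ forever. Choose nodes $s_0\sqsubset s_1\sqsubset\cdots$ on this path, and choose $t_i\in R$ extending $s_i1$ with $|t_i|<|s_{i+1}|$. An infinite subsequence of a comb is a comb. Call a comb \emph{bounded} if $\bigcup_iJ_{t_i}\in\HH$.

The \emph{canonical} comb of $R$ starts at the root, takes $s_i$ on level $\ell_{2i}$, and takes $t_i$ on level $\ell_{2i+1}$. Every comb of $R$ is the canonical comb of a strong subtree of $R$. To see this, use the levels $|s_0|<|t_0|<|s_1|<\cdots$, keep the $t_i$ and the nodes of the path from $s_0$ on these levels, and fill in the rest arbitrarily.

Color each strong subtree by whether its canonical comb is bounded. This coloring is Borel. By Milliken's theorem, there is an $R$ in which either no comb is bounded or every comb is.

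\emph{Step 3: no comb is bounded.}
Let $\tau(\epsilon)$ be the root of $R$, and let $\tau(s0),\tau(s1),\dots$ be a comb that starts at $\tau(s)$. Put $A_s=J_{\tau(s)}$. Unions along branches are in $K$. If a member of $\HH$ included infinitely many $A_{si}$, they would come from a bounded comb. So we have a fan.

\emph{Step 4: every comb is bounded.}
Follow direction $0$ from the root of $R$, and take $s_i$ on level $\ell_{3i}$. Let $u_i$ be the $R$-successor of $s_i$ in direction $1$, and let $O_i$ be the set of labels of the $R$-successors of $u_i$. Choosing one $R$-successor of each $u_i$ gives a comb. Hence:
\begin{quote}
$(\ast)$ any choice of at most one member from each $O_i$ has its union in $\HH$.
\end{quote}
By Step 1, $\bigcup O_i\notin K_n$ for $n\leq i$. Since $K_n$ is $r$-local, some $r$ members of $O_i$, not necessarily distinct, already have their union outside $K_n$.

Injectively assign an index $i(d,n,I)\geq n$ to each triple of numbers $d,n$ and an $r$-element set $I\subseteq\omega$. Choose sets $o(d,n,I,j)\in O_{i(d,n,I)}$, for $j\in I$, whose union is outside $K_n$. Put
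\[ B_{d,j}=\bigcup_{n,\ I\ni j}o(d,n,I,j),\qquad A_s=\bigcup_{d<|s|}B_{d,s_d}. \]
A branch uses at most one member of each $O_i$, so its union is in $\HH$ by $(\ast)$. For fixed $d$, no $X\in K_n$ includes $B_{d,j}$ for all $j$ in an $r$-element set $I$, since it would then include all the sets $o(d,n,I,j)$. So we have a fan.
\eprf

\prf{ of Theorem~\ref{thm:mon}}
Assume (1). By \eqref{eq:low} and monotonicity, $\exists\vec y\,(\chi\land\hat\theta^\rho)$ defines $\Abs(\theta)$. Lemma~\ref{lem:abs} gives (2).

Assume (2). By Lemma~\ref{lem:abs}, $\Abs(\theta)$ is defined by a sentence for every $\B$-positive $\theta$. Apply this to $\bigwedge_j\forall\vec x\,(Y_j(\vec x)\supset\beta_j(\vec x))$, with new fluents $Y_j$, and rename $Y_j$ to $X_j$. We obtain a sentence $\Omega$ defining $X\in\Low(H)$. In particular, each $\Low(H)$ is Borel.

By Lemma~\ref{lem:fan} and (F4), no $\Low(H)$ has a fan. By Lemma~\ref{lem:hur}, each is a countable union of compact sets, so Lemma~\ref{lem:nf}(a) applies. Let $r\geq1$ bound the width of the clauses that it provides. A certificate with fixed parameters defines an $r$-local family, so each $\Low(H)$ is a countable union of $r$-local families. By Lemma~\ref{lem:comb}, each is countably generated.

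Lemma~\ref{lem:nf}(b) now makes $\Omega$ equivalent to a finite disjunction of sentences of the form $\exists\vec y\,(\chi\land\bigwedge_j\forall\vec x\,(X_j\supset\rho_j))$. Merging them gives an envelope.
\eprf

\subsection{Existence and Verification}

\prf{ of Theorem~\ref{thm:pi}}
If $m$ is recoverable, Verification asks whether $\psi\equiv\psi_\theta$ holds in all states, which is r.e. In general, $\Mod(\psi)=\Abs(\theta)$ says that for all $(H,E)$, $\psi$ holds if and only if a suitable $S$ exists. This is $\Pi^1_2$, a class closed under number quantifiers. So both problems are in $\Pi^1_2$.

Now let $m$ be non-recoverable, and let $A\subseteq\omega$ be $\Pi^1_2$-complete. In normal form, $e\in A$ if and only if $T^Z_e$ is ill-founded for every $Z\subseteq\omega$, where the tree $T^Z_e$ is computable uniformly from $e$ and $Z$. Let $P$ be as in Lemma~\ref{lem:split}. Let $L$ consist of $\F_h$, $C$ and the new fluents of $\tp$, and put
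\[ \kappa=\Gamma\land\tp\land\bigwedge_F\forall\vec x\,(F\equiv m(F)). \]
An $L$-state lies in $\Abs(\tp)$ exactly when it expands to a model of $\kappa$. Let $\psi_e$ be a sentence over $L$ and further new fluents that says the following.
\begin{enumerate}
\item[(i)] The domain carries a linear order with a least element, in which every element has an immediate successor and every other element than the least has an immediate predecessor. It also carries operations $+$ and $\times$ obeying their recursion equations.
\item[(ii)] Copies of the low-level fluents form a refinement $S^0$ of the high-level state. Further predicates code a splitting system for $S^0$ and $P$, which determines $\w{Pos}$ and $\w{Neg}$.
\item[(iii)] For unary predicates $Z$ and $Y$, $Y$ codes a tree and $\w{Edge}=\w{Edge}_{T^Z_e\cup Y}$.
\item[(iv)] Primed copies of the predicates in $L\cup\F_l$ satisfy $\kappa$. A ternary predicate indexes a family of partial isomorphisms, fixing $C$, from the $L$-part to the primed $L$-part. A binary predicate assigns ranks to them. Every element is the rank of some map. A map of rank $n+1$ extends to one of rank $n$ with any given element in its domain, and to one with any given element in its range.
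\end{enumerate}
Call a model \emph{standard} if its order has type $\omega$. Then (i) makes it a copy of arithmetic. Items (ii) and (iii) are arithmetical statements about the predicates involved, and only their meaning in standard models matters.

Let $\tp'$ be $\tp$ with $\w{Edge}$ replaced by a new fluent $\w{Edge}^\dagger$ that does not occur in $\psi_e$. Put $\theta_e=m(\psi_e)\land(\tp\lor\tp')$. Then $\Abs(\theta_e)\subseteq\Mod(\psi_e)$, so $\D_h[\psi_e]$ is sound.

\emph{Suppose $e\in A$.} We show that the $L$-part of every model of $\psi_e$ lies in $\Abs(\tp)$. In a standard model, $T_e^Z\cup Y$ is ill-founded, and Lemma~\ref{lem:path} applies. A nonstandard model has an infinite sequence $n,n-1,n-2,\dots$. Running back and forth along these ranks gives an isomorphism, fixing $C$, between the $L$-part and the primed $L$-part. So the $L$-part expands to a model of $\kappa$. Hence $\Abs(\theta_e)=\Mod(\psi_e)$, and both problems have answer yes.

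\emph{Suppose $e\notin A$.} Choose $Z$ with $T^Z_e$ well-founded. Interpret (i) in the standard way and (ii) by Lemma~\ref{lem:split}. Each tree $Y$ then determines an $L$-state $M_Y$ through (iii). The set of $Y$ such that $M_Y$ satisfies all first-order $L$-consequences of $\kappa$ is Borel. By Lemma~\ref{lem:path}, it contains every ill-founded $Y$. So by (F4), it also contains a well-founded $Y$, which we fix.

Now $\mathrm{Th}(M_Y)\cup\{\kappa\}$ is consistent, so it holds in some state. Use this state for the primed predicates. Its $L$-part is elementarily equivalent to $M_Y$. By Fra\"iss\'e's theorem \cite{Hodges}, the finite partial maps that preserve all formulas of quantifier rank at most $n$ can serve as the maps of rank $n$ in (iv). There are countably many of them, so they can be indexed by names. We obtain a model $M$ of $\psi_e$.

In $M$, the relation $\w{Edge}$ has no infinite path, so no refinement satisfies $\tp$. By Lemma~\ref{lem:path}, expanding $M$ by $\w{Edge}^\dagger=\w{Edge}_T$ gives a member of $\Abs(\theta_e)$ if and only if $T$ is ill-founded. So $\Abs(\theta_e)$ is not Borel, and both problems have answer no.
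\eprf

\prf{ of Theorem~\ref{thm:dec}}
\emph{Lower bounds.} Let $\Gamma$ be a sentence without equality. It is satisfiable if and only if it holds in a state, since elements can be duplicated. Add a unary low-level fluent that does not occur in $\Gamma$, and take no high-level fluents. By Theorem~\ref{thm:main}, $m$ is recoverable if and only if $\Gamma$ is unsatisfiable. So recoverability is r.e.-hard, and it is r.e.\ by (F2).

For universal sentences with constants, satisfiability is \textsc{NExpTime}-hard \cite{Lewis}. With arity at most $1$, it is hard for the second existential level of the polynomial hierarchy. Indeed, a quantified Boolean formula $\exists\vec q\,\forall\vec v\,\phi(\vec q,\vec v)$ is true if and only if $Q(c_1)\land\lnot Q(c_0)\land\forall\vec z\,\phi(\vec q,Q(z_1),\dots,Q(z_n))$ is satisfiable, with the $\vec q$ as nullary fluents.

\emph{Upper bounds.} Let $\Gamma=\forall z_1\dots z_r\,\gamma$, with $\gamma$ and all $m(F)$ quantifier-free. Let $p\geq1$ bound the arities at both levels, and put $N=\max(r+1,p+2)$.

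The \emph{terms} of a ladder are the names in $C$ and the symbols for the entries of the tuples $\vec a_j$. Its \emph{facts} are the equalities between terms and the statements $S_i\models Q(\vec t)$, for terms $\vec t$. A fact mentions at most $p+1$ indices. A \emph{finite ladder} is defined like a ladder, except that its domain is just the set of values of its terms. It is \emph{uniform} if the truth of a fact is unchanged by any order-preserving renaming of its indices. We claim that $m$ is not recoverable if and only if there is a uniform finite ladder of height $N$.

Suppose $m$ is not recoverable. By Theorem~\ref{thm:main}, some $P$ has uncountably many extensions among the members of some $\Rf(H)$. The Erd\H{o}s--Makkai theorem \cite[C.2.1]{TZ} states that an uncountable family of subsets of a countable set has members $U_i$ and points $b_j$, for $i,j\in\omega$, such that either always $b_j\in U_i\iff j<i$, or always $b_j\in U_i\iff i<j$. After shifting or reversing indices, we get ladders of every height.

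For each $q\leq p+1$, color each $q$-element set of indices by the true facts that mention exactly those indices, renumbered as $1,\dots,q$. By Ramsey's theorem, a tall enough ladder has $N$ indices homogeneous for all these colorings. Restrict the states with these indices to the values of the corresponding terms. This preserves $\Gamma$ and commutes with $m$, so it gives a uniform finite ladder.

Conversely, take a uniform finite ladder of height $N$. Form terms and facts with indices in $\mathbb Q$, and declare a fact true when its order-isomorphic copies in the finite ladder are true. Each of the following requirements is a set of Boolean combinations of facts, each with at most $N$ indices, so it is inherited:
\begin{itemize}
\item equality is a congruence, one argument at a time, and it separates the names in $C$;
\item each $S_q$ satisfies every instance of $\gamma$;
\item any $S_q$ and $S_{q'}$ agree on every instance of each $m(F)$;
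\item $S_q\models P(\vec a_{q'})$ if and only if $q'\leq q$.
\end{itemize}
The tuples $\vec a_q$ are distinct, so the terms modulo equality form a countably infinite domain. By (F2), we obtain states $S_q\in\Rf(H)$ for a single $H$.

The set $\Rf(H)$ is compact, because $\Gamma$ is universal and $m$ is quantifier-free. For a real $\xi$, take a limit point of states $S_{q_n}$ with $q_n$ strictly increasing to $\xi$. It satisfies $P(\vec a_q)$ exactly when $q<\xi$. So $\Rf(H)$ is uncountable, which proves the claim.

A finite ladder of height $N$ has at most $|C|+pN$ elements. It can be guessed and checked in exponential time. If $p$ is fixed, it has polynomial size, checking $\Gamma$ is in \textsc{coNP}, and the other checks take polynomial time.
\eprf

\subsection{Progression}

\prf{ of Corollary~\ref{cor:prog}}
The proofs of Theorems~\ref{thm:main}, \ref{thm:mon}, \ref{thm:pi} and \ref{thm:dec} use the action axioms only through Lemma~\ref{lem:abs}, to translate statements about the definability of $\Abs(\theta)$. Apply those statements to $\Gamma$ and $m_\alpha$. Here $\Rf(H)$ is the set of $\alpha$-predecessors of $H$ that satisfy $\Gamma$.
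\eprf

\end{document}
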